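# A short proof of the Fibonacci-like growth of numerical semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao expressed the limit of $t_g\varphi^{-g}$ as an infinite series, where $t_g$ counts the numerical semigroups of genus $g$ whose Frobenius number is less than three times their multiplicity. Zhai proved that the series converges and that almost all numerical semigroups are of this kind. We prove all three statements from scratch in about two pages. One container lemma and the inequality $z(4-3z)\le 4/3$ replace the case analyses of the earlier proofs. The same lemma gives the exact exponential growth rate, $1.51519\ldots$, of the number of remaining semigroups, closing a gap between bounds of Zhu.

## 1. Introduction

A *numerical semigroup* is a set $\Lambda\subseteq\mathbb N_0$ that contains $0$, is closed under addition and has finite complement. The elements of the complement are its *gaps*. Their number is the *genus* $g$, and the largest is the *Frobenius number* $f$ (we put $f=-1$ for $\mathbb N_0$). The least positive element of $\Lambda$ is the *multiplicity* $m$.

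Let $n_g$ be the number of numerical semigroups of genus $g$, and let $t_g$ be the number of those with $f<3m$. Intervals are intervals of integers. Put $\varphi=(1+\sqrt5)/2$ and
$$\mathcal A_k=\{A\subseteq[0,k-1]:\ 0\in A,\ k\notin A+A\},$$
$$S=\frac{\varphi}{\sqrt5}+\frac1{\sqrt5}\sum_{k\ge1}\ \sum_{A\in\mathcal A_k}\varphi^{-|(A+A)\cap[0,k]|+|A|-k-1}\ \in(0,\infty].$$

**Theorem 1.**

(a) (Zhao [9, Theorem 3.11]) $\lim_{g\to\infty}t_g\varphi^{-g}=S$.

(b) (Zhai [8]) $S$ is finite, and also $\lim_{g\to\infty}n_g\varphi^{-g}=S$.

Part (a) is the main theorem of [9]. It gives an asymptotic formula for $t_g$ only once $S$ is known to be finite. Zhao left part (b) as his Conjectures 3.8 and 4.1.

### Previous proofs

Zhao proves (a) by counting the semigroups of each type $(A;k)$ and each multiplicity with binomial coefficients. The sum over multiplicities equals a Fibonacci number only in a restricted range, so he bounds the lower and upper limits separately. Zhai proves (b) through a long analysis of the semigroup tree, and uses (a).

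Bacher [1] and Zhu [10] gave the simplest approach that I know. They encode semigroups as words and cut each word over $\{1,2,3\}$ after its last $3$. They obtain the limit, with a different expression for $S$, from exponential bounds on the number of resulting prefixes and on the number of words with larger letters. These bounds are the bulk of both proofs.

- Bacher treats the largest letters $3$, $4$, $5$ and $\ge6$ separately, using pivot factorisations and transfer matrices.
- Zhu uses five cases, a standardisation map and an inequality for weighted graph homomorphisms.

Liu's recent computer-assisted proof that $n_{g+1}\ge n_g$ [4] also uses pivot and transfer estimates.

The best exponential rates that I know are Zhu's. For $g\ge1$ let $s_g$ count the semigroups of genus $g$ with $f=3m-1$. Let $r=1.51519\ldots$ be the positive root of $r^6=r^3+2r^2+2r+1$. Then [10, Theorem 1.5] states that
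$$r\ \le\ \limsup_{g\to\infty} s_g^{1/g}\ \le\ \limsup_{g\to\infty}\,(n_g-t_g)^{1/g}\ \le\ r',\tag{1}$$
where $r'\approx1.5493$. The first inequality is also in [1].

### What is new

Sections 2 and 3 prove all of Theorem 1. They use no earlier result on numerical semigroups and no computer calculation.

Section 2 proves (a). It uses the cut of Bacher and Zhu, for which I claim no novelty. The limit is taken in one step, whether or not the series converges, and each term of Zhao's series is read off as a product. No binomial sums, range restrictions or growth estimates are needed.

The main simplification is in Section 3, which replaces all the estimates described above by one new bound:

> There are at most $(4/3)^{g+m+o(g)}$ numerical semigroups of genus $g$ and multiplicity $m$.

Its proof has no cases. It adapts the container idea of Kleitman and Winston [2] and Sapozhenko [7], surveyed in [6], and we prove the lemma we need in full.

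Section 4, which is not needed for Theorem 1, shows that Zhu's lower bound is sharp.

**Theorem 2.** Both upper limits in (1) equal $r$. Moreover, $n_g=S\varphi^g+O((r+\varepsilon)^g)$ for every $\varepsilon>0$.

## 2. Proof of Theorem 1(a)

Put $x=1/\varphi$, so that $x+x^2=1$.

**Words.** We use Kunz's coordinates [3, 5]. For a semigroup of multiplicity $m$ and $1\le i<m$, let $w_i\ge1$ be the number of gaps congruent to $i$ modulo $m$. These gaps are $i,\,i+m,\dots,i+(w_i-1)m$. So the word $w=w_1\cdots w_{m-1}$ determines the semigroup, the sum $|w|$ of its letters is the genus, and $f<3m$ exactly when all letters are at most $3$.

Conversely, any word of length $m-1$ over $\{1,2,3\}$ prescribes a set of gaps below $3m$. Closure under addition can fail only at a sum $(m+i)+(m+j)<3m$ with $i,j\ge1$. Hence $t_g$ counts the words over $\{1,2,3\}$ of sum $g$ for which
$$\text{there are no }i,j\text{ (possibly equal) with }w_i=w_j=1\text{ and }w_{i+j}=3.\tag{2}$$

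**The limit.** Call a word over $\{1,2,3\}$ a *core* if it satisfies (2) and is empty or ends in $3$. Cutting after the last $3$ shows that the words satisfying (2) are, uniquely, the cores followed by arbitrary words over $\{1,2\}$.

The number of words over $\{1,2\}$ of sum $n\ge0$ is the Fibonacci number $F_{n+1}$. Put $p_n=F_{n+1}x^n$, and $p_n=0$ for $n<0$. Then $0\le p_n\le1$ and $p_n\to\varphi/\sqrt5$. Therefore
$$t_gx^g=\sum_{\text{cores }c}x^{|c|}\,p_{g-|c|}\ \longrightarrow\ \frac{\varphi}{\sqrt5}\sum_{\text{cores }c}x^{|c|},\tag{3}$$
by dominated convergence if the last sum is finite, and by Fatou's lemma if it is not.

**Its value.** To a core of length $k\ge1$ attach the set $A=\{0\}\cup\{i:w_i=1\}$. Condition (2) says that no position in $A+A$ carries a $3$. In particular, $A\in\mathcal A_k$.

Given $A\in\mathcal A_k$, the last letter is $3$ and the other $k-1$ letters are chosen independently as follows.

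| Position | Letter | Factor in $\sum x^{\lvert c\rvert}$ |
|---|---|---|
| in $A$ | $1$ | $x$ |
| in $(A+A)\setminus A$ | $2$ | $x^2$ |
| not in $A+A$ | $2$ or $3$ | $x^2+x^3=x$ |

These cores therefore contribute $x^3\cdot x^{k-1}\cdot x^{|(A+A)\cap[0,k]|-|A|}$. The empty core contributes $1$. So the limit in (3) is $S$. ∎

## 3. Proof of Theorem 1(b)

For $0\le n\le f$, at least one of $n$ and $f-n$ is a gap. Hence
$$f\le2g-1.\tag{4}$$
Fix $g\ge1$, and put $I=[0,2g-1]$ and $L=\lceil g^{1/3}\rceil$. All gaps lie in $I$, and $2g/L\le2L^2$.

The next lemma shows that a few elements of a semigroup identify a set $G$ of certain gaps and leave undecided a set $U$ that is not much larger than $G$. Say that a pair $(G,U)$ of disjoint subsets of $I$ *covers* $\Lambda$ if
$$G\subseteq\mathbb N_0\setminus\Lambda\subseteq G\cup U.$$

**Lemma 3.** The numerical semigroups of genus $g$ can be covered by $e^{o(g)}$ pairs $(G,U)$, each with $|U|\le|G|+3L^2$.

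*Proof.* Given $\Lambda$, let $D$ consist of its $L^2$ smallest elements. Choose $P\subseteq\Lambda\cap I$ to maximise
$$|X|-L|P|,\qquad\text{where }X=(P+D)\cap I\subseteq\Lambda.$$
Comparison with the empty set gives $|P|\le2g/L\le2L^2$.

Call $n\in I$ *heavy* if $n+D$ has more than $L$ elements in $I\setminus X$. A heavy number is a gap, since otherwise adding it to $P$ would increase $|X|-L|P|$. Let $G$ consist of the heavy numbers together with the gaps $[0,\max D]\setminus D$, and let $U=I\setminus(G\cup X)$.

The pair $(G,U)$ covers $\Lambda$ and is determined by $D$ and $P$. Since $D\subseteq[0,g+L^2-1]$, the number of pairs that arise is at most
$$(g+L^2)^{L^2}(2g+1)^{2L^2}=e^{o(g)}.$$

It remains to bound $|U|$. The set $C=X\cup U$ has no heavy element, so at most $2gL$ pairs $(n,d)\in C\times D$ satisfy $n+d\in I\setminus X$. Some $d\in D$ occurs in at most $2gL/L^2\le2L^2$ of these pairs. The translate $C+d$ then has at most $|X|$ elements in $X$, at most $2L^2$ in $I\setminus X$, and at most $d$ outside $I$. Thus
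$$|X|+|U|=|C+d|\le|X|+2L^2+d.$$
Finally, $d\le|G|+L^2$, because $[0,d-1]\subseteq G\cup D$. ∎

**Proposition 4.** Uniformly in $m$, there are at most $(4/3)^{g+m+o(g)}$ numerical semigroups of genus $g$ and multiplicity $m$.

*Proof.* Suppose that a pair $(G,U)$ from Lemma 3 covers $N\ge1$ of them. Then $G$ contains no multiple of $m$. For $1\le i<m$, let $a_i$ and $u_i$ be the numbers of elements of $G$ and of $U$ congruent to $i$ modulo $m$. For each of the $N$ words we have
$$a_i\le w_i\le a_i+u_i,\qquad\text{where}\quad\sum_i(u_i-a_i)\le3L^2.\tag{5}$$
Hence, for $0<y<1$,
$$Ny^g\ \le\ \prod_{i=1}^{m-1}y^{a_i}(1+y+\dots+y^{u_i})\ \le\ y^{-3L^2}\prod_{i=1}^{m-1}y^{u_i}(1+y+\dots+y^{u_i}).$$
Take $y=3/4$. With $z=y^{u_i}$, the $i$th factor of the last product is $z(4-3z)\le4/3$. So $N\le(4/3)^{g+m+3L^2}$. Now sum over the $e^{o(g)}$ pairs. ∎

*Proof of Theorem 1(b).* The nonempty cores are the words of the semigroups with $f=3m-1$. Since $f\ne3m$, the number of semigroups of genus $g$ with $f\ge3m-1$ is
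$$b_g=s_g+(n_g-t_g).$$
By (4), they all have $m\le2g/3$. Proposition 4 therefore gives $b_g\le(4/3)^{5g/3+o(g)}$. Since
$$(4/3)^5=\frac{1024}{243}<4.22<2+\sqrt5=\varphi^3,$$
the series $\sum_g b_gx^g$ converges. Hence the limit in (3) is finite, and $(n_g-t_g)x^g\to0$. ∎

## 4. Proof of Theorem 2

We show that
$$b_g\le r^{g+o(g)}.\tag{6}$$
The argument is that of Proposition 4, with the residues taken in pairs.

**Pairing.** Fix $g$, $m$ and $f\ge3m-1$. Suppose that a pair from Lemma 3 covers $N\ge1$ semigroups with these invariants. Their words satisfy (5). We may assume that every $a_i\ge1$: since $w_i\ge1$, we can replace $(a_i,u_i)=(0,u_i)$ by $(1,u_i-1)$ and keep (5).

Match distinct $i,j\in[1,m-1]$ when $i+j\equiv f\pmod m$. An unmatched $i$ has $i\equiv f$ or $2i\equiv f$, so at most three positions are unmatched.

Matched positions cannot both carry a $1$. Otherwise $2m+i+j$ would be an element of $\Lambda$ congruent to the gap $f$. It would then be at least $f+m\ge4m-1$, whereas $i+j\le2m-2$.

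**Constants.** Now put
$$y=1/r,\qquad [n]=1+y+\dots+y^{n-1},\qquad\lambda=[3]/[2],\qquad h(u)=[u+1]\,\lambda^{-u}.$$
The equation for $r$ reads $y^3[2][3]=1$. It gives $0.659<y<0.66$, and hence $1.26<\lambda<1.27$ and $y\lambda<1$.

The ratio $h(u)/h(u-1)=(y+1/[u])/\lambda$ decreases with $u\ge1$ and equals $1$ at $u=2$. So $h$ is log-concave, has maximum $h(1)=h(2)=[2]/\lambda$, and decreases from $u=2$ on. Also,
$$\sum_{w=a}^{a+u}y^w=\lambda^{u-a}\,(y\lambda)^a\,h(u).\tag{7}$$
For $a\ge1$ this is at most $y[2]\,\lambda^{u-a}\le2\lambda^{u-a}$. We use this bound at the unmatched positions.

**Matched positions.** Consider two matched positions with parameters $(a,u)$ and $(a',u')$. Sum $y^{w+w'}$ over the pairs of letters $(w,w')\ne(1,1)$ allowed by (5), and write the result as $Q\lambda^{u+u'-a-a'}$. We use (7) to check that $Q\le1$.

- If $a+a'\ge3$, then $Q\le(y\lambda)^3([2]/\lambda)^2=y^3[2][3]=1$.

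- If $a=a'=1$ and $u+u'\le5$, then omitting $(1,1)$ gives
$$Q=(y\lambda)^2h(u)h(u')-y^2\lambda^{2-u-u'}\le y^2\big([2]^2-\lambda^{-3}\big)<0.66^2\,(1.66^2-1.27^{-3})<1.$$

- If $a=a'=1$ and $n=u+u'\ge6$, then log-concavity gives $h(u)h(u')\le h(\lfloor n/2\rfloor)\,h(\lceil n/2\rceil)\le h(3)^2$. So $Q\le(y[4]/\lambda^2)^2<1$, because $y[4]<1.58<1.26^2$.

Multiplying these bounds over all matched pairs and unmatched positions, we get
$$Ny^g\le8\,\lambda^{\sum_i(u_i-a_i)}\le8\,\lambda^{3L^2}.$$
There are $e^{o(g)}$ choices of $m$, $f$ and $(G,U)$, so (6) follows.

**Conclusion.** Together with the first two inequalities of (1), the bound (6) shows that both upper limits equal $r$.

For the error term, put $s_0=1$. Section 2 gives
$$t_g=\sum_{j=0}^{g}s_jF_{g+1-j},\qquad S=\frac{\varphi}{\sqrt5}\sum_{j\ge0}s_j\varphi^{-j}.$$
Since $|F_n-\varphi^n/\sqrt5|\le1$ and $r<\varphi$, the bound (6) yields
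$$|n_g-S\varphi^g|\ \le\ (n_g-t_g)+\sum_{j\le g}s_j+\sum_{j>g}s_j\varphi^{g-j}=O\big((r+\varepsilon)^g\big).\qquad∎$$
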